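# Order and chaos coexist at all but finitely many energies in a barred galactic potential with exact elliptic orbits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quartic galactic potential that Zotos obtained from the inverse problem of dynamics, in which a family of similar ellipses are exact orbits. Stability and chaos in this model had been examined numerically for a few parameter values. We give proofs for every axis ratio. All the ellipses are linearly stable, with explicit multipliers. At all but finitely many of the energies for which the model describes a bar, the ellipses are surrounded by invariant tori of positive measure, while the major-axis orbit has a transverse homoclinic orbit. We also obtain a finite-time indicator that is necessary and sufficient for such a homoclinic orbit. No numerical computation is used.

## 1. Introduction

Polynomial perturbations of the harmonic oscillator have modelled stellar motion near galactic centres since Hénon & Heiles (1964). In the direct problem of dynamics one chooses a potential and looks for its orbits. In the inverse problem one prescribes a family of orbits and looks for the potential (Szebehely, 1974; Bozis, 1984). Continuing work of Caranicolas (2000), Zotos (2013) took the second route. He found that, for $A>1$ and $B\neq0$, the potential

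$$V_G=\frac{X^2}{2}+\frac{(2A+1)(Y^2+BY)^2+6AX^2(Y^2+BY)+A(A+2)X^4}{(A-1)B^2}\tag{1}$$

has as exact orbits the ellipses

$$AX^2+Y^2+BY=c .\tag{2}$$

Their centre is a local maximum of $V_G$, with value $V_0=(2A+1)B^2/[16(A-1)]$. For energies $E_G\ge V_0$ the zero velocity curve is a bar along the $Y$ axis.

His study of stability and chaos was numerical. For $B=-1$ and $c=0.24$ he found stable ellipses, a regular phase plane when $A=2$, and three chaotic components when $A=4$.

We know of no earlier proof of chaos for (1). The criterion of Yoshida (1987) excludes a second complex-analytic integral for its quartic part, but it does not produce chaotic real orbits at a given energy. Results on chaos near a maximum of a potential (Holmes, 1980; Berti & Bolle, 1998; Bolotin & Rabinowitz, 1998) concern energies at or near the maximum. Berti and Bolle also require distinct characteristic exponents, whereas those of (1) are equal.

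Our result covers the whole family. By an *apocentre* we mean a local maximum of the left side of (2) along an orbit.

**Theorem.** *Let $A>1$ and $B\ne0$.*

*(a) Every completely traversed ellipse (2), that is, every one with $c>(A-1)B^2/[4(A+2)]$, is linearly stable. Its multipliers are given by (14).*

*(b) For every $E_G>V_0$, the oscillation $\Gamma$ along the major axis is hyperbolic and has a homoclinic orbit.*

*(c) For all but finitely many $E_G\ge V_0$, the energy level contains both of the following:*

- *invariant tori that surround the elliptic orbits and fill a set of positive measure;*
- *a transverse homoclinic orbit to $\Gamma$.*

*Such a level contains a horseshoe, has positive topological entropy, and carries no nonconstant real-analytic integral.*

*(d) At an energy $E_G>V_0$, the orbit $\Gamma$ has a transverse homoclinic orbit if and only if some star launched at right angles from the major axis, outside the ellipse of that energy, later reaches an apocentre with the opposite sense of rotation.*

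In Section 2 we derive identities satisfied by all orbits and prove the stability of the ellipses. In Section 3 we construct a global surface of section and prove (b). In Section 4 we prove (d) and (c). Section 5 contains the discussion.

## 2. The potential and its exact elliptic orbits

### 2.1 Identities for all orbits

Put

$$\alpha=A(A+2),\quad \beta=3A,\quad \gamma=2A+1,\quad \delta=A-1 .$$

Then $\gamma<\beta<\alpha$ and $\beta<3\gamma$. The substitution $(X,Y+B/2)=\tfrac12\sqrt\gamma\,|B|\,(x,y)$ gives $V_G=V_0(1+4\gamma V)$, where

$$V=-\frac\mu2(x^2+y^2)+V_4,\qquad V_4=\frac14(\alpha x^4+2\beta x^2y^2+\gamma y^4),\tag{3}$$

and $\mu=1$. After rescaling time, the energy is $E=\frac12(\dot x^2+\dot y^2)+V$, and $E_G>V_0$ means $E>0$.

We allow every real $\mu$. For $E>0$, a further scaling turns the pair $(\mu,E)$ into $(\mu/\sqrt E,1)$. Positive energy levels are compact and contain no equilibria.

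Define

$$s=Ax^2+y^2,\qquad Q=-\mu+(A+2)s+\delta y^2,$$
$$L=x\dot y-y\dot x,\qquad N=\dot x\dot y+Qxy .$$

The ellipses are the curves $s=\text{const}$, with $s=(4c+B^2)/(\gamma B^2)$. The function $N$ is an analogue of the off-diagonal component of the tensor of Fradkin (1965). The equations of motion are

$$\ddot x=-(Q+\delta y^2)x,\qquad \ddot y=-(Q-A\delta x^2)y .$$

They give

$$\ddot s=2(A\dot x^2+\dot y^2)-2Qs,\qquad \dddot s=-4Q\dot s-2s\dot Q+4A\delta\,xyL .$$

Since $\dot Q=(A+2)\dot s+2\delta y\dot y$ and $2(AxyL-sy\dot y)=-y^2\dot s$, **every** orbit satisfies

$$\dddot s+(6Q+2\mu)\,\dot s=0 .\tag{4}$$

Direct differentiation also gives

$$\dot L=\delta s\,xy,\qquad \dot N=\tfrac32(A+1)\,xy\,\dot s,\tag{5}$$

$$2sN=\dot s\,\frac{d(xy)}{dt}-\ddot s\,xy,\tag{6}$$

$$\frac{d}{dt}\left[\dot y^2+(3s-\mu)y^2+\delta y^4\right]=3y^2\dot s .\tag{7}$$

By (4), the initial data $\dot s=\ddot s=0$ keep $s$ constant. This recovers the family (2).

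Write $\sqrt A\,x=\sqrt s\cos\theta$ and $y=\sqrt s\sin\theta$, so that $\dot\theta=\sqrt A\,L/s$. Put $m=\cos^2\theta+A^{-1}\sin^2\theta$. Expansion shows that

$$V+\tfrac12smQ=E_{el}(s):=\frac{s}{4A}\left[(A+2)\gamma s-2(A+1)\mu\right].\tag{8}$$

At a point where $\dot s=0$ and $s>0$, we therefore have

$$\ddot s=2s(\dot\theta^2-Q),\qquad E-E_{el}(s)=\tfrac14m\,\ddot s .\tag{9}$$

### 2.2 Linear stability

On an ellipse $\dot\theta^2=Q$. The ellipse is completely traversed exactly when $(A+2)s>\mu$, which is the condition in (a). Put

$$\omega^2=\gamma s-\mu,\qquad k^2=\delta s/\omega^2\in(0,1).$$

Then $\dot\theta^2=\omega^2(1-k^2\cos^2\theta)$. Hence $\cos\theta=-\operatorname{sn}u$ and $\sin\theta=\operatorname{cn}u$, where $u=\omega t$ and the modulus is $k$. Half a turn corresponds to $0\le u\le 2K$, with $K$ the complete elliptic integral.

On the ellipse $E_{el}'(s)>0$. By (9), $(\dot s,\ddot s)$ are therefore coordinates transverse to the orbit within its energy level. By (4), the variation $\zeta$ of $\dot s$ obeys the two-gap Lamé equation

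$$\zeta''+(h-6w)\zeta=0,\tag{10}$$

$$w=k^2\operatorname{sn}^2u,\qquad h=4+4k^2+3d,\qquad d=2k^2/\delta .\tag{11}$$

We solve it by Hermite's product method (Whittaker & Watson, 1927, Ch. 23). Put $\Lambda=h-6w$ and

$$M=w^2+dw+M_0,\qquad M_0=(d+1)(d+k^2).\tag{12}$$

From $w'^2=4w(k^2-w)(1-w)$ one verifies that $M'''+4\Lambda M'+2\Lambda'M=0$. Thus $\frac12MM''-\frac14M'^2+\Lambda M^2$ is constant. At $u=0$ its value is

$$C^2=M_0(dk^2+hM_0)>0 .$$

Take $C>0$. Since $M>0$, equation (10) has the independent solutions

$$\zeta_\pm=\sqrt M\,\exp\left(\pm i\int_0^u \frac CM\,du\right).\tag{13}$$

They are bounded. The multipliers over half a turn are

$$e^{\pm2\pi i\rho},\qquad \rho=\frac1\pi\int_0^K\frac CM\,du .\tag{14}$$

This proves (a).

The function $\operatorname{sn}u\operatorname{cn}u$ solves (10) with $h$ replaced by the smaller number $4+k^2$, and it vanishes at $0$ and $K$. By Sturm's comparison theorem, $\operatorname{Im}\zeta_+$ has a zero in $(0,K)$. Hence

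$$\rho>1 .\tag{15}$$

Also $\rho\to1$ as $k\to0$, so $\rho$ is not constant.

### 2.3 Invariant tori

**Proposition 1.** *Fix $A>1$. For all $k^2$ outside a set with no accumulation point in $(0,1)$, the ellipse is surrounded in its energy level by invariant tori that fill a set of positive measure.*

*Proof.* Up to scaling, the flow near the ellipse depends only on $k^2$, and it does so analytically. The return map for a full turn has multiplier $\lambda=e^{4\pi i\rho}$. By the twist theorem (Siegel & Moser, 1971), it suffices that $\lambda^j\neq1$ for $1\le j\le4$ and that the first Birkhoff coefficient be nonzero.

The resonances are isolated because $\rho$ is analytic and nonconstant. The basis (13) diagonalizes the linear part analytically in $k^2$. In this basis the Birkhoff coefficient is a sum of terms of two kinds:

- terms linear in the cubic Taylor coefficients;
- terms quadratic in the quadratic Taylor coefficients, divided by $1-\lambda$ or $1-\lambda^3$.

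It is therefore meromorphic in $k^2\in(0,1)$. We need only show that it is not identically zero.

Take $\mu=-1$ and rescale the level to $\frac12(\dot x^2+\dot y^2+x^2+y^2)+\varepsilon V_4=1$. Then $\varepsilon\to0$ corresponds to $k\to0$. Let $I_1,I_2$ be the oscillator actions and $\Delta$ the phase difference. The return map is analytic in $\varepsilon$. Up to $O(\varepsilon^2)$ it is the time-$2\pi\varepsilon$ map of the averaged Hamiltonian

$$\bar V=\tfrac38(\alpha I_1^2+\gamma I_2^2)+\tfrac\beta4I_1I_2(1+2\cos^2\Delta),\qquad I_1+I_2=1 .$$

The ellipse tends to $I_1=1/(A+1)$, $\Delta=\pm\pi/2$. In canonical coordinates $(J,\chi)$ centred there,

$$\bar V=\text{const}+c_0J^2+(c_1+c_2J-c_3J^2)\sin^2\chi ,$$

where $c_0=\frac38(A+1)^2$, $c_1=\beta A/[2(A+1)^2]$ and $c_3=\beta/2$ are positive.

The canonical change $J\mapsto J-c_2\chi^2/(2c_0)$ removes the cubic term and leaves the quartic part

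$$-c_3J^2\chi^2-\left(\frac{c_1}3+\frac{c_2^2}{4c_0}\right)\chi^4 .$$

Its mean over the linear motion is negative, so $\bar V$ has nonzero twist.

The nonlinear Taylor coefficients of the map are $O(\varepsilon)$, and both small divisors are of exact order $\varepsilon$. The Birkhoff coefficient therefore agrees, up to $O(\varepsilon^2)$, with that of the time-$2\pi\varepsilon$ map of $\bar V$. The latter is a nonzero multiple of $\varepsilon$. ∎

For $\mu=1$ and $E\geq0$ we have

$$\frac{\delta}{\gamma}<k^2\le\frac{2(A^2-1)}{A(2A+1)}<1 .$$

So only finitely many bar energies are exceptional in Proposition 1.

## 3. The structure of the phase plane

In this section $\mu$ is arbitrary and $E>0$. Let $s_E$ be the unique positive root of $E_{el}(s)=E$. For $s\ge s_E$ we have $Q>0$ and $6Q+2\mu>0$. By (9), the set $\dot s=\ddot s=0$ consists of the two orbits that traverse the ellipse $s=s_E$.

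### 3.1 The apocentre map

On any other orbit the zeros of $\dot s$ are simple, by (4), and they occur for arbitrarily large positive and negative times. Indeed, if $s$ were eventually monotone, the orbit would converge to the ellipse, and near the ellipse (4) forces $\dot s$ to oscillate.

Thus $\Sigma=\{\dot s=0,\ \ddot s<0\}$ is a global surface of section. Its return map is an analytic area-preserving diffeomorphism.

On $\Sigma$ put $v=\dot\theta/\sqrt Q$. By (9), $s>s_E$ and $|v|<1$. Conversely, given $\theta$ and $|v|<1$, the energy equation reads

$$E=(1-v^2)V+v^2E_{el}(s).$$

Its right side is a quadratic in $s$ with positive leading coefficient and no constant term. So it has exactly one positive root, which is simple and exceeds $s_E$. Hence $(\theta,v)$ are analytic coordinates on the annulus $\Sigma$. The ends $v\to\pm1$ correspond to the two elliptic orbits. By (6), on $\Sigma$

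$$\operatorname{sign}L=\operatorname{sign}v,\qquad \operatorname{sign}N=\operatorname{sign}\sin2\theta .\tag{16}$$

Compose the return map with the central symmetry $(x,y)\mapsto(-x,-y)$. The apocentres of the axial orbits become fixed points. Let $f$ be the lift of this map to the strip $\mathbb R\times(-1,1)$ that fixes the apocentre $p=(\pi/2,0)$ of $\Gamma$.

The map $f$ preserves orientation and commutes with $\theta\mapsto\theta+\pi$. Reflection in the $x$ axis combined with time reversal gives

$$RfR=f^{-1},\qquad R(\theta,v)=(-\theta,v).$$

### 3.2 The axial orbits

Let $a(t)$ be an axial oscillation with its maximum at $t=0$ and its first zero at $t=\tau$. Put $\kappa=\gamma$ for the major axis and $\kappa=\alpha$ for the minor axis. A normal displacement satisfies

$$\ddot\xi=(\mu-\beta a^2)\xi .\tag{17}$$

The Wronskians $\hat L=\dot a\xi-a\dot\xi$ and $\hat N=\dot a\dot\xi-\ddot a\xi$ satisfy

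$$\frac{d\hat L}{dt}=(\beta-\kappa)a^3\xi,\qquad \frac{d\hat N}{dt}=(3\kappa-\beta)a^2\dot a\,\xi .\tag{18}$$

On the major axis they are the linearizations of $L$ and $N$.

Let $\xi_1,\xi_2$ be the even and odd solutions of (17), normalized by $\xi_1(0)=\dot\xi_2(0)=1$. The coefficient in (17) is also even about $\tau$. Consequently the derivative of $f$ at the axial point, in the coordinates $(\xi,\dot\xi)$, is

$$\begin{pmatrix}1-2\xi_1\dot\xi_2&-2\xi_2\dot\xi_2\\-2\xi_1\dot\xi_1&1-2\xi_1\dot\xi_2\end{pmatrix}_{t=\tau}.\tag{19}$$

Since $\beta<3\kappa$, (18) shows that $\xi_2/|\dot a|$ increases on $(0,\tau]$. Hence $\xi_2>0$ there, and $\dot\xi_2(\tau)>0$. By Sturm's separation theorem, a nonzero solution has at most one zero in $[0,\tau]$. By symmetry the same holds in $[\tau,2\tau]$.

*Minor axis.* Here $\beta<\kappa$, so $\xi_1/a$ increases and $\xi_1(\tau)>0$. The matrix (19) has determinant $1$ and trace less than $2$. It has no positive eigenvalue.

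*Major axis.* Here $\beta>\kappa$, so $\xi_1$ vanishes before $a$ does, and $\xi_1(\tau)<0$. The relation $\xi_1\dot\xi_2-\dot\xi_1\xi_2=1$ then gives $\dot\xi_1(\tau)<0$. The diagonal entries of (19) exceed $1$, and the other entries are negative.

So $p$ is hyperbolic, with eigenvalues $\lambda>1$ and $1/\lambda$. Near $p$, the quantities $\theta-\pi/2$ and $v$ are negative multiples of $\xi$ and $\dot\xi$ to first order. In the $(\theta,v)$ plane, the unstable line therefore has negative slope and the stable line has positive slope.

Let $W^u$ be the unstable branch of $p$ that enters the rectangle

$$D=(0,\pi/2)\times(0,1).$$

Parametrize it by an injective analytic immersion $z(\sigma)$, $\sigma>0$, with $f(z(\sigma))=z(\lambda\sigma)$.

### 3.3 The separatrix reaches the minor axis

**Lemma 2.** *On an orbit that is neither axial nor an ellipse, $L$ and $N$ change sign at each of their zeros.*

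*Proof.* By (5), neither function vanishes identically.

Suppose $L=0$. If $xy\ne0$, the zero is simple. If $xy=0$, the star must be at the origin, since the orbit is not axial. The orbit is then symmetric about that instant, and $L$ is an odd function of time.

Suppose $N=0$. If $xy\neq0$, then $\dot s\neq0$, because otherwise (6) gives $\ddot s=0$. So the zero is simple. If $xy=0$, then $\dot x\dot y=0$, so the star crosses an axis at right angles. By symmetry $N$ is odd about that instant. ∎

Let $U$ be the set of points of $D\cap f^{-1}(D)$ for which $L>0$ and $N>0$ on the whole arc to the next apocentre. By (16) and Lemma 2, $U$ is both open and closed in $D\cap f^{-1}(D)$.

The set $U$ contains $z(\sigma)$ for small $\sigma$. To see this, consider the unstable solution of (17). It has $\xi(0)>0>\dot\xi(0)$, $\xi(\tau)<0$ and $\xi(2\tau)<0$. It therefore has exactly one zero $t_0$ in $[0,2\tau]$, and $t_0<\tau$. By (18), the minimum of $\hat L$ on $[0,2\tau]$ is attained at $0$ or $\tau$, and that of $\hat N$ at $t_0$. All three values are positive.

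The next argument adapts the Sturm–Hurwitz proof of the four-vertex theorem.

**Lemma 3.** *The map $f$ has no fixed point in $U$.*

*Proof.* A fixed point would give an arc whose final state is minus its initial state. Since $N>0$, the zeros of $\dot s$ and of $xy$ alternate, by (6). Since $L>0$, the angle $\theta$ increases from some $\theta_0$ to $\theta_0+\pi$. Let $\theta_1$ be its value at the single minimum of $s$.

The function

$$q=s\sin(\theta-\theta_0)\sin(\theta-\theta_1)$$

is a quadratic form in $x,y$, and it has the sign of $\dot s$ along the arc. Thus $\int q\,\dot s\,dt>0$.

On the other hand, (5), (7) and $Ax^2=s-y^2$ show that $xy\dot s$, $y^2\dot s$ and $x^2\dot s$ are time derivatives of functions invariant under the central symmetry. The integral is therefore zero, a contradiction. ∎

**Proposition 4.** *The branch $W^u$ leaves $D$. Its first exit is at a point $z^*=(0,v^*)$ with $v^*>0$.*

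*Proof.* Suppose that $W^u\subset D$. By connectedness, $W^u\subset U$.

*The branch stays away from $v=1$.* Otherwise there are orbits with $N>0$ for all time that converge to the elliptic orbit. On them the zeros of $\dot s$ and $xy$ alternate, and the normalized $\dot s$ converges to a nonzero solution of (10). In $j$ half turns that solution has $2\rho j+O(1)$ zeros, while $xy$ has $2j+O(1)$. This contradicts (15).

It follows that

$$\Omega=\bigcap_{\sigma>0}\overline{z([\sigma,\infty))}$$

is an invariant continuum in $[0,\pi/2]\times[0,1)$. Along all its orbits, $L\ge0$ and $N\ge0$. By Lemma 2, each of its points lies in $U$ or is one of the corners $(0,0)$ and $p$.

*The corner $(0,0)$ is not in $\Omega$.* If it were, it would be fixed by $f$. Rescaling nearby points of $W^u$ would give a nonzero vector whose forward images under $Df(0,0)$ all lie in the closed first quadrant. The cone of all such vectors is closed, convex, pointed and forward invariant. It therefore contains an eigenvector with a positive eigenvalue, contrary to Section 3.2.

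*The corner $p$ is not in $\Omega$.* If it were, there would be points $z(\sigma_n)\to p$ with $\sigma_n\to\infty$. Their backward orbits leave a fixed small neighbourhood of $p$, after times tending to infinity. The last iterates inside that neighbourhood accumulate at a point of the local stable manifold other than $p$. This point lies in $\overline D$, contrary to the positive slope of the stable line.

Thus $\Omega\subset U$. Add to $\Omega$ the bounded components of its complement. The result is an invariant, nonseparating continuum in $D$. It is connected and meets $U$, so it lies in $U$.

An orientation-preserving homeomorphism of the plane has a fixed point in every invariant nonseparating continuum (Cartwright & Littlewood, 1951). This contradicts Lemma 3.

So there is a first exit point $z^*$. It is not a corner, because corners lie on axial orbits. On the arc that ends at $z^*$ we have $L,N\geq0$, by continuity from $U$. Two sides of $D$ are now excluded by (5):

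- If $v=0$ at $z^*$, then $\dot L>0$ there, so $L<0$ just before.
- If $\theta=\pi/2$ at $z^*$, then $xy>0$ and $\dot s>0$ just before. So $N$ increases to zero and is negative just before.

Only the side $\theta=0$ remains. ∎

The curve $W^s=R(W^u)$ is a stable branch of the point $Rp$, which is the other apocentre of $\Gamma$. Since $Rz^*=z^*$, the orbit of $z^*$ is homoclinic to $\Gamma$. This proves (b).

## 4. The nature of the orbits near the separatrix

### 4.1 An indicator of chaos

Call a positive energy level *doubled* if $W^u$ and $W^s$ share an arc, and *split* otherwise. Call an orbit *reversing* if it starts on the segment $\{\pi/2\}\times(0,1)$ and has a later apocentre with $v<0$.

**Proposition 5.** *A doubled level has no reversing orbit and no transverse homoclinic orbit to $\Gamma$. A split level has both.*

*Proof for a doubled level.* On some interval $Rz(\sigma)=z(g(\sigma))$, with $g$ analytic and monotone. This identity continues to all $\sigma>0$. Indeed, analytic continuation could stop at a finite positive $\sigma_0$ only if $g\to0$ or $g\to\infty$. Then $Rz(\sigma_0)$ would be the limit of an end of the branch, hence a fixed point, which it is not.

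We have $g\circ g=\mathrm{id}$ and $g(\lambda\sigma)=g(\sigma)/\lambda$, so $g$ decreases. By Proposition 4, $W^u=W^s$ consists of an arc in $D$ from $p$ to $z^*$, together with its mirror image. By symmetry the other branches of $\Gamma$ also coincide, so no homoclinic orbit is transverse.

The translates of $\overline{W^u}$ by multiples of $\pi$ form an invariant curve that divides the strip in two. The map $f$ preserves each side. The segment $\{\pi/2\}\times(0,1)$ lies on the upper side, and the set $v<0$ lies on the lower side. So no orbit is reversing.

*Proof for a split level.* The point $f(z^*)=Rf^{-1}(z^*)$ has $\theta<0$. Hence $\theta$ changes sign at some point of $W^u$. Near that point there are two possibilities:

- $W^u$ is a graph $v=G(\theta)$, and $W^s$ is $v=G(-\theta)$;
- $W^u$ is a graph $\theta=G(v)$ with $G$ changing sign, and $W^s$ is $\theta=-G(v)$.

In both cases the two analytic curves cross, with contact of finite order.

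We pass to a transverse crossing by a known argument (compare Cushman, 1978; Churchill & Rod, 1980). Take $\theta$ modulo $\pi$. Near $p$ there are analytic coordinates (Moser, 1956) in which

$$f(u_1,u_2)=\left(u_1e^{\phi(I)},\,u_2e^{-\phi(I)}\right),\qquad I=u_1u_2,\quad \phi(0)>0 .$$

We may take $W^u$ and $W^s$ to be the positive semi-axes.

An arc of $W^u$ crosses the positive $u_2$ axis. For small $I>0$ it is given by $u_2=b_2(I)$. Likewise an arc of $W^s$ is given by $u_1=b_1(I)$. Both functions have positive limits at $0$. By finiteness of the contact, their derivatives are $O(I^{1/j-1})$ for some integer $j\ge1$.

The $n$-th image of the first arc meets the second arc where

$$\log I+n\phi(I)-\log(b_1b_2)=0 .$$

For large $n$ this equation has a root $I_n\to0$, and $n=O(|\log I_n|)$. The derivative of the left side there is $(1+o(1))/I_n\neq0$. The intersection is therefore transverse.

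Finally, the segment $\{\pi/2\}\times(0,1)$ is transverse to the stable line at $p$ and lies on the same side of it as $W^u$. By the inclination lemma, its iterates accumulate on $W^u$. By the same lemma, $W^u$ accumulates on both unstable branches of $p$, modulo $\pi$. One of these enters $v<0$. So a reversing orbit exists. ∎

By (9) and the reflection symmetries, Proposition 5 is statement (d).

### 4.2 Energies just above the central maximum

We now construct a reversing orbit. Take $\mu=1$ and $E=0$. The axial orbits become the homoclinic loops

$$\bar x=\sqrt{2/\alpha}\,\operatorname{sech}t,\qquad \bar y=\sqrt{2/\gamma}\,\operatorname{sech}t .$$

Along either loop, every solution of (17) and its derivative are $(b+o(1))e^t$ as $t\to+\infty$, for some constant $b$. Let $\xi^u$ (along $\bar y$) and $\eta^u$ (along $\bar x$) be the solutions asymptotic to $e^t$ as $t\to-\infty$. Convergence below is in $C^1$ on bounded time intervals.

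**Lemma 6.** *Let $(x_n,y_n)$ be orbits of zero energy, and let $\varepsilon_n\to0^+$. Suppose that $y_n\to\bar y$ and $x_n/\varepsilon_n\to\xi$, where $\xi\sim be^t$ with $b>0$. Then, along a subsequence, there are $T_n\to\infty$ and $\varepsilon_n'\to0^+$ such that*

$$x_n(T_n+\cdot)\to\bar x,\qquad y_n(T_n+\cdot)/\varepsilon_n'\to-\eta^u .$$

*The same holds after changing the sign of either coordinate, or exchanging their roles.*

*Proof.* We omit the index $n$ and use only $\alpha,\beta,\gamma>0$. Put $e_y=\dot y^2-y^2+\gamma y^4/2$. Then

$$\dot e_y=-2\beta x^2y\dot y .$$

The energy equation gives

$$e_y/\varepsilon^2\to\Phi:=\xi^2-\dot\xi^2-\beta\xi^2\bar y^2 .$$

The derivative $\dot\Phi=-2\beta\xi^2\bar y\dot{\bar y}$ tends to a positive constant as $t\to+\infty$. Thus $\Phi\to+\infty$, while $\xi\bar y$ stays bounded.

Choose $r>0$ so that $1-\alpha x^2-\beta y^2$ and $1-\beta x^2-\gamma y^2$ lie in $[\frac14,1]$ on the square $S=\{|x|,|y|\le r\}$. Inside $S$, the inequalities $x>0$ and $\frac12\le\dot x/x\le2$ persist. Moreover $x+\dot x$ grows at most like $e^t$.

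*Step 1: $y$ vanishes while $x$ is still small.* Fix a large $t_0$, and then take $n$ large. At time $t_0$ the orbit lies in $S$ and satisfies the inequalities just stated. Also $y>0>\dot y$ and $e_0:=e_y(t_0)>0$.

While $y>0$, the function $e_y$ increases, so

$$\dot y^2\ge(y^2+e_0)(1-\gamma y^2/2).$$

Hence $y$ decreases to zero at a time $t^*$ with

$$e^{t^*-t_0}\le2\left(1+2y(t_0)/\sqrt{e_0}\right).$$

Up to that time, and as long as the orbit stays in $S$,

$$x\le3x(t_0)e^{t-t_0}\le6x(t_0)\left(1+2y(t_0)/\sqrt{e_0}\right).$$

As $n\to\infty$, the right side tends to $12\,\xi(t_0)\bar y(t_0)/\sqrt{\Phi(t_0)}$. This is arbitrarily small for large $t_0$, so the orbit stays in $S$ until $t^*$.

The time $t^*$ is the first positive zero of $y$. It does not depend on $t_0$, and it tends to infinity with $n$. Therefore $x(t^*)\to0$.

*Step 2: the crossing is slow.* Integrating $\dot e_y$ gives

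$$\dot y(t^*)^2\le e_0+\beta x(t^*)^2y(t_0)^2 .$$

Here $e_0=O(\varepsilon^2)$, while $x(t^*)/\varepsilon\to\infty$. Since $t_0$ is arbitrary, $\dot y(t^*)/x(t^*)\to0$.

*Step 3: the orbit leaves along the $x$ axis.* Let $t_1$ be the time at which it leaves $S$. On $(t^*,t_1]$ we have

$$y<0,\qquad \dot y/y\ge\tfrac12,\qquad |y|+|\dot y|\le|\dot y(t^*)|e^{t-t^*}.$$

Both $x$ and $|y|$ grow at rate at least $\frac12$. The integral of $\alpha x^2+\beta y^2$ over this interval is therefore bounded independently of $n$. The ratio $\varrho=\dot x/x$ satisfies

$$1-\varrho=\frac{\dot\varrho+\alpha x^2+\beta y^2}{1+\varrho}.$$

Integration gives $x\ge C_1x(t^*)e^{t-t^*}$, with $C_1>0$ independent of $n$. By Step 2, $(|y|+|\dot y|)/x\to0$ uniformly on $[t^*,t_1]$.

Thus $x(t_1)=r$ and $t_1-t^*\to\infty$. By the energy equation, the state at $t_1$ converges to a point of the outgoing half of $\bar x$.

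Shift time accordingly and normalize $(y,\dot y)$ at $t_1$. A subsequence converges to a nonzero solution $\eta$ of (17), with $\dot\eta\le\eta/2\le0$ near $-\infty$. This solution is bounded at $-\infty$, so it is a negative multiple of $\eta^u$. ∎

**Proposition 7.** *For $\mu=1$, every sufficiently small $E>0$ is split.*

*Proof.* The identities (18) hold on the loops and give three facts.

1. Along $\bar y$, the odd solution $\xi_2$ has $\xi_2/|\dot{\bar y}|$ increasing for $t>0$, and $\hat N$ has a negative limit. Hence $\xi_2\sim be^t$ with $b>0$.
2. Along $\bar x$, the ratio $\eta^u/\bar x$ increases, and $\hat L$ has a negative limit. Hence $\eta^u\sim b'e^t$ with $b'>0$.
3. Along $\bar y$, the ratio $\xi^u/\dot{\bar y}$ increases for $t<0$, so $\xi^u>0$ there. Its Wronskian satisfies $\hat L(0)=(\beta-\gamma)\int_{-\infty}^0\bar y^3\xi^u\,dt>0$.

At zero energy, launch a star with $x=0$, $\dot y=0$, $\dot x=-\varepsilon$ and $y$ near $\bar y(0)$. This is an apocentre with $L>0$. Let $\varepsilon\to0$, so that $x/\varepsilon\to-\xi_2$. By facts 1 and 2, we may apply Lemma 6 twice. To leading order the successive excursions are

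$$(-\varepsilon\xi_2,\ \bar y),\qquad(-\bar x,\ -\varepsilon'\eta^u),\qquad(\varepsilon''\xi^u,\ -\bar y).$$

The third excursion contains a nondegenerate maximum of $s$. At that maximum, fact 3 gives

$$L=-\varepsilon''\left(\hat L(0)+o(1)\right)<0 .$$

Fix one such orbit. A small change of its initial $y$ produces any sufficiently small positive energy. By continuous dependence over a finite time, the new orbit is reversing. Proposition 5 now applies. ∎

### 4.3 From small energies to all but finitely many

Normalize $E=1$, and let $\mathcal X$ be the set of $\mu\in\mathbb R$ for which the level is doubled.

The existence of a reversing orbit is an open condition in $\mu$. By Proposition 5, $\mathcal X$ is closed. By Proposition 7 and scaling, $\mathcal X$ is bounded above.

Let $\mu_0\in\mathcal X$. The reflection $R$ reverses the arc $W^u$ at $z^*$, so its tangent there is horizontal. The map $f$ is analytic in $\mu$, and so are compact pieces of the unstable manifold of its hyperbolic fixed point (Cabré, Fontich & de la Llave, 2003). Near $z^*$, and for $\mu$ near $\mu_0$, the branch is therefore an analytic graph $v=G(\theta,\mu)$.

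If $G(\cdot,\mu)$ is even, the level is doubled. Conversely, on a doubled level $R$ maps the branch to itself and fixes the point $(0,G(0,\mu))$. It then preserves the arc through that point, so $G(\cdot,\mu)$ is even.

Near $\mu_0$, the set $\mathcal X$ is thus the common zero set of the analytic functions

$$\mu\mapsto G(\theta,\mu)-G(-\theta,\mu).$$

Either $\mu_0$ is isolated in $\mathcal X$, or $\mathcal X$ contains a neighbourhood of $\mu_0$. The set of accumulation points of $\mathcal X$ is therefore both open and closed in $\mathbb R$. Since $\mathcal X$ is bounded above, that set is empty.

It follows that $\mathcal X\cap[0,\infty)$ is **finite**. The positive energies $E$ of the potential (1) correspond to $\mu=1/\sqrt E>0$ in this normalization. So all but finitely many of them are split.

A transverse homoclinic orbit yields a horseshoe and positive topological entropy, and it excludes a nonconstant analytic integral on the connected energy level (Moser, 1973, Ch. III). Together with Propositions 1 and 5, this proves (c) and completes the proof of the Theorem. ∎

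## 5. Discussion and conclusions

The property that produces the exact ellipses also constrains every other orbit, through (4)–(7). Equation (4) makes the stability problem solvable and provides a global surface of section. Equations (5)–(7) force the separatrix of the major-axis orbit to reach the minor axis at every positive energy. An explicit orbit near the central maximum then shows, by analytic continuation, that this separatrix splits at all but finitely many bar energies.

Zotos (2013) associated the appearance of chaos with instability of the minor-axis orbit. The Theorem shows that no such condition is needed. In particular, the model $A=2$, whose computed phase plane looked regular, contains a horseshoe at all but finitely many bar energies.

Statement (d) is an indicator of a different kind from the dynamical spectra of that paper. A single finite orbit segment with the stated reversal proves that the energy level is chaotic, and such a segment exists whenever the separatrix is split.

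The proofs also cover (3) with $\mu<0$. These potentials have a harmonic core and a positive density $\nabla^2V$, and they have the same exact ellipses. For them, tori and horseshoes coexist at every positive energy outside a set that can accumulate only at $E=0$.

Two questions remain open. We have not located the finite exceptional set or shown that it is empty. Thus (c) alone does not decide a prescribed energy, such as the two examined in detail by Zotos, although (d) reduces that question to finding one orbit. We also make no claim that the chaotic orbits fill a set of positive measure.

## References

- Berti, M., Bolle, P., 1998, *Variational construction of homoclinics and chaos in presence of a saddle-saddle equilibrium*, Ann. Scuola Norm. Sup. Pisa 27; arXiv:math/0009177.
- Bolotin, S., Rabinowitz, P. H., 1998, J. Differential Equations 148, 364.
- Bozis, G., 1984, Astron. Astrophys. 134, 360.
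- Cabré, X., Fontich, E., de la Llave, R., 2003, Indiana Univ. Math. J. 52, 329.
- Caranicolas, N. D., 2000, Astrophys. Space Sci. 271, 341.
- Cartwright, M. L., Littlewood, J. E., 1951, Ann. of Math. 54, 1.
- Churchill, R. C., Rod, D. L., 1980, J. Differential Equations 37, 23.
- Cushman, R., 1978, Trans. Amer. Math. Soc. 238, 45.
- Fradkin, D. M., 1965, Amer. J. Phys. 33, 207.
- Hénon, M., Heiles, C., 1964, Astron. J. 69, 73.
- Holmes, P., 1980, Rocky Mountain J. Math. 10, no. 4.
- Moser, J., 1956, Comm. Pure Appl. Math. 9, 673.
- Moser, J., 1973, *Stable and Random Motions in Dynamical Systems*, Princeton University Press.
- Siegel, C. L., Moser, J., 1971, *Lectures on Celestial Mechanics*, Springer.
- Szebehely, V., 1974, in *Proceedings of the International Meeting on the Rotation of the Earth*, ed. E. Proverbio, 31.
- Whittaker, E. T., Watson, G. N., 1927, *A Course of Modern Analysis*, 4th ed., Cambridge University Press.
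- Yoshida, H., 1987, Physica D 29, 128.
- Zotos, E. E., 2013, *Using new dynamical indicators to distinguish between order and chaos in a galactic potential producing exact periodic orbits and chaotic components*, arXiv:1303.0475.
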